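# Optimal mixture decompositions of exponential random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan and Gross proved that an exponential random graph on $N$ vertices is within $O(N^{15/8})$ edge changes of a mixture of independent-edge graphs that approximately solve the mean-field equation. We improve this to $O(N^{3/2})$ for arbitrary weights and show that the exponent is optimal. We reduce the number of blocks needed to approximate a solution to accuracy $\delta$ from exponential to polynomial in $1/\delta$. The degree of the polynomial has the optimal order, which disproves their conjecture that boundedly many blocks suffice for all approximate solutions. For the random graph itself, we prove that boundedly many blocks do suffice in several classes of models, including all edge–star–triangle models.

## 1. Introduction

### 1.1 Setting

Let $\mathcal H$ be a finite family of simple graphs without isolated vertices, with real weights $\beta_H$. Write $v_H$ and $m_H$ for the numbers of vertices and edges of $H$. Assume $N\ge\max(6,\max_Hv_H)$ and put $n=\binom N2$. We identify $\mathbb R^n$ with the symmetric $N\times N$ matrices with zero diagonal. For $X\in[0,1]^n$ let
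$$f(X)=N(N-1)\sum_H\beta_H\,\mathbb E_q\prod_{uv\in E(H)}X_{q(u)q(v)},$$
where $q:V(H)\to[N]$ is a uniform injection. The *exponential random graph* is the law $\mu(A)\propto\exp f(A)$ on $\{0,1\}^n$. Its *mean-field map* is
$$\Phi(X)_e=\sigma\Big(\frac{\partial f}{\partial X_e}(X)\Big),\qquad \sigma(t)=\frac1{1+\exp(-t)}.$$
This is the map $(\mathbf 1+\tanh\nabla f)/2$ of [EG]. Set
$$L=1+\sum_H|\beta_H|\,m_H(m_H-1).$$
This does not involve the weight of $K_2$. It is at most the constant $C_\beta=\max(2,12\sum_H|\beta_H|m_H^2)$ of [EG].

Write $|M|_1=\sum_e|M_e|$. Let $\mathsf d(\mu,\nu)$ be the minimum of $\mathbb E|A-B|_1$ over couplings of $\mu$ and $\nu$. Let $\mathbb G(X)$ be the law with independent edges and mean $X$, and put $\mathbb G(\rho)=\int\mathbb G(X)\,d\rho(X)$.

A *$k$-block matrix* is one whose off-diagonal entry at $(i,j)$ depends only on the classes of $i$ and $j$ in a partition of $[N]$ into at most $k$ classes.

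### 1.2 Previous results

**Arbitrary weights.** Eldan [E] approximated $\mu$ within $O_\varepsilon(N^{11/6})$ by a mixture of product measures in which the mixing contributes entropy at most $\varepsilon n$. This does not describe the components. The main theorem of Eldan and Gross [EG, Theorem 10] gives a measure $\rho$ with
$$\mathsf d(\mu,\mathbb G(\rho))\le80C_\beta n^{15/16},\qquad\rho(\mathcal X_f)\ge1-80C_\beta n^{-1/16},$$
where $\mathcal X_f=\{X:|X-\Phi(X)|_1\le5000C_\beta^2n^{15/16}\}$. Austin [A] gave a related decomposition for Gibbs measures on general product spaces, in terms of covering numbers.

Eldan and Gross also showed that each $X\in\mathcal X_f$ is within $\delta n+O(n^{15/16})$ of a block matrix, with a number of blocks roughly exponential in $\delta^{-2}$ [EG, Theorem 14]. They asked whether $\delta$ can be taken polynomially small in $N$. They conjectured that every $X\in\mathcal X_f$ is within $o(n)$ of a matrix with boundedly many blocks [EG, Conjecture 16].

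**Special weights.** Reinert and Ross [RR] proved an $O(N^{3/2})$ approximation by an Erdős–Rényi graph at high temperature. Winstein [W] proved that, when all non-edge weights are positive, each non-critical phase is at distance $\Theta(N^{3/2})$ from its Erdős–Rényi graph, apart from degenerate models. I know of no such rate for arbitrary weights.

**Block structure.** Chatterjee and Diaconis [CD] showed that $\mu$ concentrates in cut distance near the maximizers of a graphon variational problem. These maximizers are constant when the non-edge weights are positive. For the related problem with hard constraints, step-function optimizers are known for stars [KRRS] and in parts of the edge–triangle phase space, for example [NRS]. The preprint [ARW] announces them for almost all constraint values under regularity hypotheses. Huang and Li [HL] solved the sparse lower-tail problem for triangles, where at most two blocks occur.

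### 1.3 New results

In Theorems 1 and 2 the weights are arbitrary and may depend on $N$.

**Theorem 1 (decomposition).** There is a probability measure $\rho$ on $[0,1]^n$ such that
$$\mathsf d(\mu,\mathbb G(\rho))\le33L^{3/2}N^{3/2},$$
and every $X$ in its support satisfies
$$|X-\Phi(X)|_1\le5L^{3/2}N^{3/2}.$$
The support has at most $N^{CL^2N}$ points, where $C$ is an absolute constant.

This improves [EG, Theorem 10] whenever that theorem is nontrivial. It covers negative weights, critical points and phases with broken symmetry. In the sparse example of [EG], where $L=O(\log N)$, the error is $o(pN^2)$ down to density $p=N^{-1/2+o(1)}$, instead of $N^{-1/8+o(1)}$.

**Theorem 2 (polynomially many blocks).** Let $0<\delta\le1$ and $k=\lfloor(9L/\delta)^{L^2}\rfloor$. For every $X\in[0,1]^n$ there is a $k$-block matrix $B\in[0,1]^n$ with
$$|X-B|_1\le\delta N^2+16L\,|X-\Phi(X)|_1+24L^2N^{3/2}.$$
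Consequently $\mathsf d(\mu,\mathbb G(\rho'))\le\delta N^2+137L^{5/2}N^{3/2}$ for some $\rho'$ supported on $k$-block matrices.

In particular, for fixed weights $\delta$ may be a small negative power of $N$, which answers the question above.

**Theorem 3 (optimality).**

1. Let $\mathcal H=\{K_2,K_{1,2}\}$, with weights $800$ and $-800$. For large $N$, every $\rho$ with $\int|X-\Phi(X)|_1\,d\rho\le n/4$ satisfies $\mathsf d(\mu,\mathbb G(\rho))\ge N^{3/2}/200$.
2. For every integer $d\ge1$ there are fixed weights on $\{K_2,K_3\}$ with $L\le250\sqrt d$, a constant $c_d>0$, and matrices $X_N$ with $|X_N-\Phi(X_N)|_1=O(N^{3/2})$, such that for every $k$,
$$\liminf_{N\to\infty}\ \inf_{B\ k\text{-block}}N^{-2}|X_N-B|_1\ge c_dk^{-1/d}.$$

So the power of $N$ in Theorem 1 is optimal, and the exponent $L^2$ in the first assertion of Theorem 2 is optimal up to an absolute factor. Since $X_N\in\mathcal X_f$ for large $N$, **Conjecture 16 of [EG] is false**.

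The corresponding statement for the random graph is nevertheless true in many models.

**Theorem 4 (boundedly many blocks).** Fix weights satisfying one of the following conditions.

- **(a)** Every $H\in\mathcal H$ is complete multipartite, and $\beta_H\ge0$ unless $H$ is a clique.
- **(b)** $\mathcal H$ consists of the edge, stars and the triangle, with arbitrary weights.
- **(c)** For some $s\ge2$, the graph $K_{2,s}$ has positive weight. All other graphs have maximum degree less than $s$ and arbitrary weights.

Then there is $k$ such that every maximizer of the Chatterjee–Diaconis problem is a step function with at most $k$ steps. Moreover, $\mathsf d(\mu,\mathbb G(\rho_N))=o(N^2)$ for some measures $\rho_N$ on $k$-block matrices. In the edge–triangle model one may take $k=\lfloor1+6|\beta_{K_3}|\rfloor$.

By (c), every model acquires this property after adding one graph with an arbitrarily small positive weight. I do not prove that every model has it without this addition.

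The idea of Theorem 1 is to reveal $\Phi(A)$ with standard Gaussian noise added to each entry. This observation barely changes the conditional law of one edge given the others. Yet it determines $\Phi(A)$ accurately, because the noise is small in operator norm, and approximate fixed points that are close in operator norm are close in mean square.

## 2. A smoothing property

A *kernel* on a probability space $(\Omega,\pi)$ is a symmetric measurable function on $\Omega^2$. The norms $\|\cdot\|_p$ refer to $\pi$ or $\pi^2$, and $\|\cdot\|_{\rm op}$ is the operator norm on $L^2(\pi)$. Matrices are kernels on $[N]$ with the uniform measure. Thus $\|M\|_{\rm op}$ is the spectral norm divided by $N$, and $|M|_1\le\frac{N^2}2\|M\|_1\le\frac{N^2}2\|M\|_2$.

Write $K_x=K(x,\cdot)$ and $K[g]=\iint K(x,y)g(x)g(y)\,d\pi^2$. Products, powers and functions of kernels are always **pointwise**. We use Schur's theorem freely: products of positive semidefinite (PSD) kernels are PSD.

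For a kernel $X$ with values in $[0,1]$, define
$$V_X(x,y)=\sum_H\beta_H\sum_{(a,b)}\int\prod_{uv\in E(H)\setminus\{ab\}}X(x_u,x_v)\prod_{w\ne a,b}d\pi(x_w),\qquad\Psi(X)=\sigma(V_X).$$
Here $(a,b)$ runs over the $2m_H$ oriented edges of $H$, and $x_a=x$, $x_b=y$. The Gram kernel $G(x,y)=\langle X_x,X_y\rangle$ satisfies
$$G^r[g]=\int\Big(\int g(z)\prod_{i=1}^rX(z,y_i)\,d\pi(z)\Big)^2d\pi^r(y).\tag{1}$$

**Lemma 5.** Let $X,X'$ be kernels with values in $[0,1]$.

1. $\|\Psi(X)-\Psi(X')\|_2\le\frac L2\|X-X'\|_{\rm op}$.
2. There is a PSD kernel $\Sigma$ with values in $[0,1]$, depending on $X$, such that for all $x,x'$,
$$\|\Psi(X)_x-\Psi(X)_{x'}\|_2\le\tfrac L2\,\Sigma[X_x-X_{x'}]^{1/2}.$$
3. If $X\in[0,1]^n$, then $\|\Phi(X)-\Psi(X)\|_2\le3L/\sqrt N$.

*Proof.* (1) In each summand of $V_X$, replace $X$ by $X'$ one edge at a time. This gives $m_H-1$ terms. Each carries $\Delta=X-X'$ on one edge $uv\ne ab$, and we may assume $v\notin\{a,b\}$.

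Integrating over $x_v$ produces $(\Delta\psi)(x_u)$, where $0\le\psi\le1$. The function $\psi$ depends on the other variables but not on $x_u$, because $H$ is simple. All remaining factors lie in $[0,1]$. By Jensen's inequality the term has $L^2$ norm at most $\|\Delta\|_{\rm op}$. The absolute weights of the terms sum to $2(L-1)$, and $\sigma$ is $\frac14$-Lipschitz.

(2) Put $g=X_x-X_{x'}$. Replace $x$ by $x'$ one edge $av$ at a time, where $v\ne b$. Integrate first over $x_v$. By (1) and Jensen's inequality, the resulting term has $L^2(dy)$ norm at most $G^{\deg v-1}[g]^{1/2}$. Hence the left side is at most $\sum_jw_jG^{r_j}[g]^{1/2}$, with fixed $w_j\ge0$ and $\sum_jw_j\le L/2$. Take $\Sigma=\frac2L\sum_jw_jG^{r_j}$ and apply Cauchy–Schwarz.

(3) For $i\ne j$, the derivative $\partial f/\partial X_{ij}$ is given by the formula for $V_X(i,j)$, with the vertices conditioned to be distinct. Since $v_H\le2m_H$, a collision has probability at most $\min(1,2m_H^2/N)\le\sqrt2\,m_H/\sqrt N$. The graph $K_2$ contributes no error, and otherwise $m_H^2\le2m_H(m_H-1)$. So the off-diagonal entries of $\Phi(X)$ and $\Psi(X)$ differ by at most $\sqrt2L/\sqrt N$. The diagonal contributes at most $N^{-1/2}$ to the norm. ∎

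## 3. Proof of Theorem 1

Let $A\sim\mu$, $P=\Phi(A)$ and $\xi=A-P$. Then $P_e=\mathbb P(A_e=1\mid A_{-e})$. For a function $F$ of $A$, let $F^+$ and $F^-$ be its values with $A_e$ set to $1$ and $0$, and put $D_eF=F^+-F^-$. Conditioning on $A_{-e}$ gives
$$\mathbb E[\xi_eF]=\mathbb E[P_e(1-P_e)D_eF].\tag{2}$$

### Step 1. Influences

Put $J_{ee}=0$ and, for $e\ne e'$,
$$J_{ee'}=\frac n2\sum_H|\beta_H|\,\mathbb P_q\big(e,e'\in q(E(H))\big).$$
Differentiating $f$ twice shows that $|D_eP_{e'}|\le J_{ee'}$. The matrix $J$ is symmetric with row sums $(L-1)/2$, so its spectral norm is at most $(L-1)/2$.

For fixed $e$, the entry $J_{ee'}$ takes one value on the $2(N-2)$ pairs adjacent to $e$, and one value on the $\binom{N-2}2$ pairs disjoint from it. Both counts are at least $N$. Therefore $J_{ee'}\le L/(2N)$, and
$$\Big(\sum_{e'}(D_eP_{e'})^2\Big)^{1/2}\le\frac L{2\sqrt N}.\tag{3}$$

### Step 2. $P$ is an approximate fixed point

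We use Chatterjee's method for concentration [C]. Fix a Euclidean unit vector $u\in\mathbb R^N$ and write $g=u^{\mathsf T}\xi u=\sum_ec_e\xi_e$, so that $\sum_ec_e^2\le2$. Then
$$|D_eg|\le b_e:=|c_e|+\sum_{e'}J_{ee'}|c_{e'}|,\qquad\sum_e|c_e|b_e\le2L.$$
The inequality $|\exp s-\exp t|\le\frac12|s-t|(\exp s+\exp t)$ gives
$$P_e(1-P_e)\,|D_e\exp(\theta g)|\le\tfrac12|\theta|b_e\,\mathbb E[\exp(\theta g)\mid A_{-e}].$$
By (2), the function $m(\theta)=\mathbb E\exp(\theta g)$ satisfies $|m'(\theta)|\le L|\theta|m(\theta)$. Hence $m(\theta)\le\exp(L\theta^2/2)$, and
$$\mathbb P(|g|>3\sqrt{LN})\le2\exp(-9N/2).$$

The unit sphere has a $\frac14$-net of size at most $9^N$. The spectral norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on that net. So with probability at least $1-\exp(-N)$,
$$\|A-\Phi(A)\|_{\rm op}\le6\sqrt{L/N}.\tag{4}$$

Let $\mathcal P$ be the finite nonempty set of matrices $\Phi(a)$, where $a$ ranges over the graphs satisfying (4). Put $\varepsilon=6L^{3/2}/\sqrt N$. For $X=\Phi(a)\in\mathcal P$, Lemma 5 gives
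$$\|X-\Psi(X)\|_2\le\|\Phi(a)-\Psi(a)\|_2+\|\Psi(a)-\Psi(X)\|_2\le\varepsilon.$$
Applying Lemma 5 again, all $X,X'\in\mathcal P$ satisfy
$$|X-\Phi(X)|_1\le5L^{3/2}N^{3/2},\tag{5}$$
$$\|X-X'\|_2\le2\varepsilon+\tfrac L2\|X-X'\|_{\rm op}.\tag{6}$$

### Step 3. A small net

Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, independent of $A$. We use two standard facts.

First, $\mathbb E\|Z\|_{\rm op}\le3/\sqrt N$. Indeed, an $N\times N$ matrix $M$ of independent standard Gaussians has expected spectral norm at most $2\sqrt N$. The matrix $Z$ can be realized as the conditional expectation of $(M+M^{\mathsf T})/\sqrt2$ given its off-diagonal entries.

Second, we use the dual Sudakov inequality [LT, §3.3]. For any norm on $\mathbb R^n$, a Euclidean ball of radius $R$ can be covered by $\exp(C(R\,\mathbb E\|Z\|/t)^2)$ balls of radius $t$ in that norm.

Consider a subset of $\mathcal P$ with $\|\cdot\|_2$-diameter at most $r$, where $r\ge8\varepsilon$. It lies in a Euclidean ball of radius $rN$. It therefore splits into at most $\exp(C'L^2N)$ pieces of operator-norm diameter at most $r/(2L)$. By (6), each piece has $\|\cdot\|_2$-diameter at most $r/2$.

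Start from $r=1$ and iterate $O(\log N)$ times. This gives an $8\varepsilon$-net $\mathcal N\subseteq\mathcal P$ for $\|\cdot\|_2$, with $|\mathcal N|\le N^{C''L^2N}$.

### Step 4. The noisy observation

Put $Y=P+Z$. Conditioning on a Gaussian observation is in the spirit of the stochastic localization used in [E]. Here we observe $\Phi(A)$ rather than $A$.

Let $\hat P(Y)\in\mathcal P$ minimize $\|Y-\hat P\|_{\rm op}$, and let $X(Y)\in\mathcal N$ be nearest to $\hat P(Y)$ in $\|\cdot\|_2$. Break ties by a fixed order. **Define $\rho$ to be the law of $X(Y)$.** By (5) and Step 3, its support has the required properties.

When (4) holds, $\|P-\hat P\|_{\rm op}\le2\|Z\|_{\rm op}$. Then (6) gives $\|P-X(Y)\|_2\le10\varepsilon+L\|Z\|_{\rm op}$. Hence
$$\mathbb E|P-X(Y)|_1\le\frac{N^2}2\Big(10\varepsilon+\frac{3L}{\sqrt N}+\exp(-N)\Big)\le32L^{3/2}N^{3/2}.\tag{7}$$

Next let $q_e=\mathbb P(A_e=1\mid A_{-e},Y)$. Given $A_{-e}$, let $\gamma_1$ and $\gamma_0$ be the densities of $Y$ when $A_e=1$ and $A_e=0$. Bayes' formula gives
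$$q_e-P_e=P_e(1-P_e)\frac{\gamma_1(Y)-\gamma_0(Y)}{P_e\gamma_1(Y)+(1-P_e)\gamma_0(Y)}.$$
The denominator is the conditional density of $Y$ given $A_{-e}$. The $L^1$ distance between two Gaussian densities with identity covariance is at most the Euclidean distance between their means. So (3) yields
$$\mathbb E|q_e-P_e|\le\frac L{8\sqrt N}.\tag{8}$$

### Step 5. Coupling

We use a comparison of Glauber dynamics of the kind in [RR]. If $\nu$ has full support on $\{0,1\}^n$ and $X\in[0,1]^n$, then
$$\mathsf d(\nu,\mathbb G(X))\le\sum_e\mathbb E_\nu\big|\nu(A_e=1\mid A_{-e})-X_e\big|.\tag{9}$$
To prove this, run the two Glauber chains together, updating the same random coordinate with the same uniform variable. Take a stationary law of the joint chain $(A,B)$. Each marginal chain has a unique stationary law, so this is a coupling of $\nu$ and $\mathbb G(X)$. By stationarity, $\mathbb P(A_e\ne B_e)$ equals the probability of disagreement just after an update of $e$. That probability is the $e$-th summand in (9).

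Apply (9) to the conditional law of $A$ given $Y$, with $X=X(Y)$, and average over $Y$. By (7) and (8),
$$\mathsf d(\mu,\mathbb G(\rho))\le\frac{nL}{8\sqrt N}+32L^{3/2}N^{3/2}\le33L^{3/2}N^{3/2}.\qquad∎$$

## 4. Proof of Theorem 2

We show that a row of an approximate fixed point is nearly determined by $L^2$ linear measurements.

Write $\Psi=\Psi(X)$ and $r_x=\|X_x-\Psi_x\|_1$. By Lemma 5(3), the average $\bar r$ of the $r_x$ satisfies
$$\bar r\le2N^{-2}|X-\Phi(X)|_1+3L/\sqrt N.$$
Take $\Sigma$ from Lemma 5(2). As an operator it has trace at most $1$. So the projection $\Pi$ onto its eigenspaces with eigenvalue greater than $L^{-2}$ has rank at most $L^2$.

For $x,x'\in[N]$, put $g=X_x-X_{x'}$ and $h=\Psi_x-\Psi_{x'}$. The seminorm $\Sigma[\cdot]^{1/2}$ is at most $\|\cdot\|_1$, because $\Sigma$ has values in $[0,1]$. Thus
$$\|h\|_2\le\tfrac L2\Sigma[g]^{1/2}\le\tfrac L2\big(\|\Pi h\|_2+L^{-1}\|h\|_2+r_x+r_{x'}\big).$$
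Absorb the term $\frac12\|h\|_2$ and use $\|g\|_1\le\|h\|_2+r_x+r_{x'}$. This gives
$$\|X_x-X_{x'}\|_1\le L\|\Pi\Psi_x-\Pi\Psi_{x'}\|_2+2L(r_x+r_{x'}).\tag{10}$$

The points $\Pi\Psi_x$ lie in a unit ball of dimension at most $L^2$. Put $t=\delta/(4L)$, and cover this ball by at most $(1+2/t)^{L^2}\le(9L/\delta)^{L^2}$ balls of radius $t$. Partition $[N]$ accordingly.

Let $x^*$ be a vertex minimizing $r$ in the class of $x$, chosen once for each class. Put $X^*(x,y)=X(x^*,y)$. By (10),
$$\|X-X^*\|_1\le2Lt+4L\bar r.$$
Let $M_1$ and $M_2$ average the first and second variable over the classes. Both are $L^1$ contractions, and $M_1X^*=X^*$. Since $X$ is symmetric,
$$\|X-M_1M_2X\|_1\le2\|X-M_1X\|_1\le4\|X-X^*\|_1\le2\delta+16L\bar r.$$
Let $B$ be $M_1M_2X$ with its diagonal set to zero. Multiplying by $N^2/2$ proves the first assertion. The second follows from Theorem 1 and $\mathsf d(\mathbb G(X),\mathbb G(B))\le|X-B|_1$. ∎

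## 5. Proof of Theorem 3

### Part 1

Put
$$\kappa=\frac{800}{N-2},\qquad T_{ij}(X)=\sum_{l\ne i,j}(X_{il}+X_{jl}-1),\qquad\Theta(X)=\frac1n\sum_e|T_e(X)|.$$
In this model $\Phi(X)_e=\frac12-\frac12\tanh(\kappa T_e(X))$. The function $\Theta$ is $(4/N)$-Lipschitz for $|\cdot|_1$. We compare its means under the two laws.

Let $A\sim\mu$. Since $T_e$ does not depend on $A_e$, (2) gives $\mathbb E[\xi_eT_e]=0$. Also,
$$\sum_e(A_e-\tfrac12)T_e=\sum_i\Big(\sum_{j\ne i}(A_{ij}-\tfrac12)\Big)^2-\frac n2\ge-\frac n2.$$
Therefore $\frac1n\sum_e\mathbb E[T_e\tanh(\kappa T_e)]\le1$. The quantity $y=\min(|T|,\kappa T^2)$ satisfies $y\le2T\tanh(\kappa T)$ and $|T|\le y+\sqrt{y/\kappa}$. Hence
$$\mathbb E\Theta(A)\le2+\sqrt{2/\kappa}\le2+\sqrt N/20.\tag{11}$$

Now let $X\sim\rho$ and $B\sim\mathbb G(X)$. We may assume $\mathsf d(\mu,\mathbb G(\rho))\le N^{3/2}$. By Jensen's inequality and (11), $\mathbb E\Theta(X)\le\mathbb E\Theta(B)=O(\sqrt N)$. Thus $\frac1n\sum_e\mathbb E|\Phi(X)_e-\frac12|=o(1)$. The hypothesis on $\rho$, together with $x(1-x)\ge\frac14-\frac12|x-\frac12|$, gives
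$$\frac1n\sum_e\mathbb E[X_e(1-X_e)]\ge\frac18-o(1).$$
So the conditional variances $v_e=\operatorname{Var}(T_e(B)\mid X)\le N/2$ have average expectation at least $(\frac14-o(1))N$.

Given $X$, the fourth central moment of $T_e(B)$ is at most $3v_e^2+v_e$. By Hölder's inequality, conditionally on $X$,
$$\mathbb E|T_e|\ge\tfrac12\mathbb E|T_e-\mathbb ET_e|\ge\frac{v_e}{2\sqrt{3v_e+1}}\ge\frac{v_e}{3\sqrt N}.$$
Hence $\mathbb E\Theta(B)\ge(\frac1{12}-o(1))\sqrt N$. Comparing with (11) gives $\mathsf d(\mu,\mathbb G(\rho))\ge(\frac1{120}-o(1))N^{3/2}$. ∎

### Part 2

We first construct an exact solution on the unit sphere of $\mathbb R^D$, where $D=d+1$, with the uniform probability measure.

Let $\mathcal Z$ be the Hilbert space of $L^2$ kernels that are odd functions of $\langle x,y\rangle$. Write $*$ for composition of operators. By the Funk–Hecke theorem, the elements of $\mathcal Z$ act as scalars on the spaces of spherical harmonics, and vanish on those of even degree. Each space of odd degree has dimension at least $D$. So $\mathcal Z$ is closed under $*$, and
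$$\sqrt D\,\|S*S'\|_2\le\|S\|_2\|S'\|_2\qquad(S,S'\in\mathcal Z).$$
The kernel $\phi=\sqrt D\langle x,y\rangle$ satisfies $\|\phi\|_2=1$, $\int\phi^6\le15$ and $\phi*\phi=\phi/\sqrt D$. If $S\in\mathcal Z$ is orthogonal to $\phi$, then $S*\phi=\phi*S=0$.

On $\mathcal B=\{S\in\mathcal Z:S\perp\phi,\ \|S\|_2\le0.1\}$, define
$$F(S)=20\tanh\big((\phi+\sqrt D\,S*S)/20\big).$$
This map is $0.2$-Lipschitz. Since $|\tanh u-u|\le|u|^3/3$,
$$\|F(S)-\phi\|_2\le0.01+\sqrt{15}/1200<0.02.$$
The map $u\mapsto u/\langle u,\phi\rangle$ fixes $\phi$ and is $3$-Lipschitz on the ball of radius $0.02$ about $\phi$. Hence $S\mapsto F(S)/\langle F(S),\phi\rangle-\phi$ is a contraction of $\mathcal B$ into itself.

At its fixed point, $U=F(S)/20$ equals $a(\phi+S)$ for some $a\in[0.049,0.051]$. Since $U*U=a^2(\phi/\sqrt D+S*S)$, we obtain
$$U=\tanh(\gamma\,U*U),\qquad\gamma=\frac{\sqrt D}{20a^2}\le21\sqrt D.$$
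Put $W=(1+U)/2$. Then $W*W=(1+U*U)/4$, so $W=\sigma(-2\gamma+8\gamma\,W*W)$. This is the equation $W=\Psi(W)$ for $\beta_{K_2}=-\gamma$ and $\beta_{K_3}=4\gamma/3$. For these weights $L=1+8\gamma\le250\sqrt d$. Moreover,
$$\int W(x,y)\,y\,dy=\lambda x,\qquad\lambda=\frac a{2\sqrt D}>0.$$

Sample independent uniform points $x_1,\dots,x_N$, and set $(X_N)_{ij}=W(x_i,x_j)$ for $i\ne j$. By the variance bound for independent averages and Markov's inequality, we can fix the points for each $N$ so that
$$|X_N-\Phi(X_N)|_1=O(N^{3/2}),\qquad\frac1N\sum_i\Big|\frac1N\sum_j(X_N)_{ij}x_j-\lambda x_i\Big|=o(1),$$
and so that their empirical measures converge weakly to the uniform measure.

Let $B$ be a $k$-block matrix. Truncating its entries to $[0,1]$ only reduces its distance to $X_N$. The vectors $\frac1N\sum_{j\ne i}B_{ij}x_j$ then lie within $1/N$ of a set of at most $k$ points. Therefore, uniformly in $B$,
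$$\frac2{N^2}|X_N-B|_1\ge\lambda\inf_{|K|\le k}\frac1N\sum_i\operatorname{dist}(x_i,K)-o(1).$$
The functions $\operatorname{dist}(\cdot,K)$ are $1$-Lipschitz, so these averages converge to the corresponding integrals uniformly in $K$. A ball of radius $r$ meets the sphere in measure $O_d(r^d)$. Hence each integral is at least $c'_dk^{-1/d}$. ∎

## 6. Proof of Theorem 4

Constants in this section depend only on the graphs and their weights. Let $\mathsf h(w)=-w\log w-(1-w)\log(1-w)$, and define
$$\mathcal F(W)=2\sum_H\beta_Ht(H,W)+\iint\mathsf h(W),$$
where $t(H,W)$ is the homomorphism density.

We use the following consequence of [CD, Theorem 3.2]. The functional $\mathcal F$ attains its maximum over graphons, and the cut distance from $A\sim\mu$ to the set of maximizers tends to zero in probability. That theorem bounds the probability of each fixed deviation by $\exp(-\Omega(N^2))$. It is therefore unaffected by the $O(N)$ change in the Hamiltonian caused by using injective densities.

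### 6.1 First and second variations

Let $W$ be a maximizer and put $V=V_W$. The function $w\mapsto Vw+\mathsf h(w)$ has the unique maximizer $\sigma(V)$. By concavity of $\mathsf h$, moving from $W$ towards $\sigma(V)$ would increase $\mathcal F$ to first order unless $W=\sigma(V)$ almost everywhere. So this equation holds, and $W$ is bounded away from $0$ and $1$.

We now identify equal rows. Let $\pi$ be the law of the row $W_x\in L^2[0,1]$, and let $\Omega$ be its support. The formula for $V(x,y)$ is a continuous function of the rows $W_x,W_y$. It therefore defines a continuous kernel $V$ on $\Omega$, and $\sigma(V)$ represents the same graphon on $(\Omega,\pi)$. By continuity, every $p\in\Omega$ satisfies $p(y)=\sigma(V(p,W_y))$ for almost every $y$.

We may thus assume that $\pi$ has full support, that $W=\sigma(V)$ everywhere and is continuous, and that distinct points have distinct rows in $L^2(\pi)$. **We must bound $|\Omega|$.** Put $U=1-W$ and $G(x,y)=\langle W_x,W_y\rangle$.

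Let $t^H_{uv}(x,y)$ be the density of $H$ with $u,v$ placed at $x,y$. Define
$$Q=\sum_H\beta_H\sum_{(u,v)}t^H_{uv},$$
where the inner sum is over ordered pairs of distinct *nonadjacent* vertices. For bounded $g$ of mean zero, put $\pi_t=(1+tg)\pi$. Let $R_g$ be the derivative at $t=0$ of $V_W$ computed with respect to $\pi_t$.

**Lemma 6.** There is $c_0>0$ such that every bounded $g$ of mean zero satisfies
$$(\log U)[g]\ge Q[g]+c_0\|R_g\|_2^2.\tag{12}$$

*Proof.* For a bounded kernel $\Delta$ and small $|t|$, the kernel $W+t\Delta$ on $(\Omega,\pi_t)$ represents a graphon. So the coefficient of $t^2$ in its value of $\mathcal F$ is nonpositive. That coefficient has three parts.

- The part quadratic in $g$ is $(Q+WV+\mathsf h(W))[g]$, where $WV$ comes from adjacent pairs of vertices. Since $V=\log(W/U)$, we have $WV+\mathsf h(W)=-\log U$.
- The mixed part is the derivative at $0$ of $\iint(V_{W,\pi_t}+\mathsf h'(W))\Delta\,d\pi_t^2$. Since $V+\mathsf h'(W)=0$, it equals $\langle R_g,\Delta\rangle$.
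- The part quadratic in $\Delta$ is at least $-C_0\|\Delta\|_2^2$, by Cauchy–Schwarz and the boundedness of $\mathsf h''(W)$.

Take $\Delta=R_g/(2C_0)$. ∎

If nonadjacent roots $u,v$ have degrees $r,r'$, then (1) and Cauchy–Schwarz give
$$|t^H_{uv}[g]|\le\tfrac12\big(G^r[g]+G^{r'}[g]\big).\tag{13}$$
Applying this to the graphs $H-ab$ gives
$$|V[g]|\le\sum_H|\beta_H|\sum_{a\in V(H)}\deg(a)\,G^{\deg(a)-1}[g].\tag{14}$$
If $u,v$ have the same neighbourhood, then $t^H_{uv}[g]\ge0$, since it is the integral of a square against a nonnegative weight. This use of twin vertices is reminiscent of Zykov symmetrization.

For a finitely supported signed measure $\nu$, write $K[\nu]=\iint K\,d\nu^2$. An inequality between quadratic forms of continuous kernels that holds for all bounded mean-zero $g$ also holds for all such $\nu$ of total mass zero. To see this, approximate point masses by normalized indicators of small balls.

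We also use Schoenberg's observation: *if $K[\nu]\ge0$ for all $\nu$ of mass zero, then $\exp K$ is PSD.* Indeed, for a fixed point $o$, the kernel $K(x,y)-K(x,o)-K(o,y)+K(o,o)$ is PSD, and hence so is its exponential.

### 6.2 A trace bound

For $y\in\Omega^r$, put $\ell_y(\nu)=\int\prod_{i=1}^rW(x,y_i)\,d\nu(x)$. Then
$$G^r[\nu]=\int\ell_y(\nu)^2\,d\pi^r(y).$$
If $G^r[\nu]=0$ for all $r\ge0$, then $\nu=0$. Indeed, we then have $\int\langle W_x,\psi\rangle^r\,d\nu(x)=0$ for all $r$ and $\psi$. Choose $\psi$ separating the finitely many rows involved, and use a Vandermonde determinant.

**Lemma 7.** Let $\mathcal M$ be a vector space of finitely supported signed measures on which $K[\cdot]$ is positive definite. Suppose there are $c_r,\kappa_r\ge0$ such that, on $\mathcal M$,
$$K[\nu]\le\sum_{r\le r_0}c_rG^r[\nu],\qquad\ell_y(\nu)^2\le\kappa_rK[\nu]\quad(y\in\Omega^r,\ r\le r_0).$$
Then $\dim\mathcal M\le\sum_rc_r\kappa_r$.

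*Proof.* Let $\nu_1,\dots,\nu_m$ be $K$-orthonormal. The second hypothesis gives $\sum_j\ell_y(\nu_j)^2\le\kappa_r$. Sum the first hypothesis over $j$. ∎

### 6.3 Case (a)

Cliques have no nonadjacent pairs. In a complete multipartite graph, nonadjacent vertices have equal neighbourhoods. Thus $Q[g]\ge0$. By (12), $(\log U)[\nu]\ge0$ on the space $\mathcal M$ of measures of mass zero. Hence $U$ is PSD.

Take $K=-\log W=\sum_{j\ge1}U^j/j$. Since $K=-\log U-V$, we have $K[\nu]\le|V[\nu]|$ on $\mathcal M$. So (14) gives the first hypothesis of Lemma 7.

Each $U^j$ is the Gram kernel of the $j$-th tensor powers of vectors of norm at most $1$. Consequently,
$$\Big|\int\prod_{i=1}^jU(x,y_i)\,d\nu(x)\Big|\le U^j[\nu]^{1/2}.$$
Expanding $W=1-U$, we obtain for $\nu\in\mathcal M$ and $y\in\Omega^r$
$$\ell_y(\nu)^2\le\Big(\sum_{j=1}^r\binom rjU^j[\nu]^{1/2}\Big)^2\le\kappa_rK[\nu],\qquad\kappa_r=\sum_{j=1}^rj\binom rj^2.$$
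This also shows that $K$ is positive definite on $\mathcal M$. Lemma 7 gives
$$|\Omega|\le1+\sum_H|\beta_H|\sum_{a\in V(H)}\deg(a)\,\kappa_{\deg(a)-1}.$$
Since $\kappa_0=0$ and $\kappa_1=1$, this equals $1+6|\beta_{K_3}|$ in the edge–triangle model.

### 6.4 Cases (b) and (c)

In case (b),
$$V(x,y)=\varphi(d(x))+\varphi(d(y))+bG(x,y),$$
where $\varphi$ is a fixed real polynomial, $d(x)=\int W_x\,d\pi$ and $b=6\beta_{K_3}$.

First suppose $b=0$. We use the analyticity idea of [KRRS]. Each row is determined by its degree, and each degree is a zero of
$$\zeta(z)=z-\int\sigma\big(\varphi(z)+\varphi(d(y))\big)\,d\pi(y).$$
As $W$ varies, these functions are holomorphic and uniformly bounded on a fixed connected neighbourhood of $[0,2]$. They satisfy $\zeta(2)\ge1$. By the theorems of Montel and Hurwitz, their numbers of zeros in $[0,1]$ are uniformly bounded. This settles the case $b=0$.

If $b\ne0$, then
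$$R_g(x,y)=b\int W(x,z)W(y,z)g(z)\,d\pi(z)+\varphi'(d(x))(Wg)(x)+\varphi'(d(y))(Wg)(y).$$
By (1), $\|R_g\|_2^2\ge\frac{b^2}2G^2[g]-CG[g]$. The only nonadjacent pairs are pairs of leaves, so (13) gives $|Q[g]|\le CG[g]$. Also $V[g]=bG[g]$ for mean-zero $g$. Put $s=2$ in this case.

In case (c), the side of size two in $K_{2,s}$ contributes $2\beta_{K_{2,s}}G^s[g]$ to $Q[g]$. Its other nonadjacent pairs contribute nonnegatively. By (13) and (14), the remaining part of $Q[g]$, and also $V[g]$, are bounded in absolute value by $C\sum_{r<s}G^r[g]$.

In both cases, (12) and the identity $\log W=\log U+V$ therefore give constants $c,C>0$ with the following property. With
$$\Lambda=C\sum_{r<s}G^r,\qquad\Gamma=cG^s,$$
both $\log U+\Lambda-2\Gamma$ and $\log W+\Lambda-2\Gamma$ have nonnegative quadratic forms on measures of mass zero. Put $E=\exp(\Lambda-2\Gamma)$. By Schoenberg's observation, $UE$ and $WE$ are PSD. Since $U+W=1$,
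$$0\preceq WE\preceq E\tag{15}$$
in the PSD order.

Write $K\lesssim K'$ if $K\preceq C'K'$ for a constant $C'$. Write $\psi^{\otimes2}$ for the kernel $\psi(x)\psi(x')$. Every PSD kernel $K$ satisfies
$$K_y^{\otimes2}\preceq K(y,y)K,\qquad\exp(\lambda K_y)^{\otimes2}\preceq\exp(\lambda^2K(y,y))\exp K\quad(\lambda\in\mathbb R).$$
The first inequality is Cauchy–Schwarz. For the second, $K(x,x')-\lambda K(x,y)-\lambda K(x',y)+\lambda^2K(y,y)$ is PSD, so its exponential dominates the constant kernel $1$.

These inequalities and (15) give, uniformly in $y$,
$$(1/E_y)^{\otimes2}\lesssim\exp(\Lambda+\Gamma),\qquad E_y^{\otimes2}\lesssim E,\qquad(W_yE_y)^{\otimes2}\lesssim E.$$
Multiply the first by each of the other two, and then by $\exp\Gamma\succeq1$. By Schur's theorem,
$$\exp\Gamma\lesssim\exp(2\Lambda),\qquad W_y^{\otimes2}\lesssim\exp(2\Lambda).\tag{16}$$

Now take $K=\exp(\Gamma+G)=\sum_{r\ge0}a_rG^r$, where $a_r$ is the $r$-th Taylor coefficient of $\exp(ct^s+t)$. Then
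$$a_r\ge\frac{c^{\lfloor r/s\rfloor}}{\lfloor r/s\rfloor!\,s!}=\exp\Big(-\frac rs\log r+O(r)\Big).$$
All $a_r$ are positive, so $K$ is positive definite on the space of all finitely supported measures.

Let $p$ be any fixed polynomial of degree at most $s-1$. Cauchy's estimate on the circle of radius $r^{1/(s-1)}$ bounds the $r$-th Taylor coefficient of $\exp p$ by
$$\exp\Big(-\frac r{s-1}\log r+O(r)\Big)=o(a_r).\tag{17}$$

The first inequality in (16) gives $K\lesssim\exp(2\Lambda+G)$. By (17), there are constants $r_0,C'$ with $K\preceq\frac12K+C'\sum_{r\le r_0}G^r$. Hence
$$K\lesssim\sum_{r\le r_0}G^r.$$
For $r\le r_0$, the second inequality in (16), together with (17), gives
$$\Big(\prod_{i=1}^rW_{y_i}\Big)^{\otimes2}\lesssim\exp(2r\Lambda)\lesssim K.$$
These are the two hypotheses of Lemma 7. So $|\Omega|$ is bounded by a constant independent of the maximizer.

### 6.5 From maximizers to the random graph

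Let $k$ be the bound obtained above, and let $W_A$ be the step graphon of $A$. By [CD], with probability $1-o(1)$ there is a maximizer $W$ on $[0,1]$, depending on $A$, with $\|W_A-W\|_\square=o(1)$.

Kernels with $|M|\le1$ satisfy the standard inequality $\|M\|_{\rm op}^4\le t(C_4,M)\le4\|M\|_\square$. Since $\Psi(W)=W$, Lemma 5 shows that the step graphon of $\Phi(A)$ is within $o(1)$ of $W$ in $L^2$.

Choose independent uniform points $x_i\in((i-1)/N,i/N)$ and put $B_{ij}=W(x_i,x_j)$ for $i\ne j$. Almost surely this is a $k$-block matrix, and some choice of the points gives $|\Phi(A)-B|_1=o(N^2)$.

By (7), the $\rho$-expected distance from $X$ to the set of $k$-block matrices in $[0,1]^n$ is therefore $o(N^2)$. Replace each $X$ in the support of $\rho$ by a nearest such matrix, and apply Theorem 1. ∎
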